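\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CDI}{(CD$_{\text{I}}$)}
\newcommand{\CDO}{(CD$_{\text{O}}$)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Composition Axioms Beyond the ELS Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Funaki, Koriyama, Nakada, and Tamura determine the efficient, linear, and symmetric (ELS) values for TU-games that satisfy three composition axioms. We extend their theorem to nonlinear solutions. We first show that outsider-guaranteed composition down implies the insider-guaranteed version for every solution, which answers their open question. We then replace linearity by regularity, meaning continuity together with differentiability along additive games. Under efficiency and equal treatment, we characterize each composition axiom. Imposed together, the axioms leave only the egalitarian value and the covariant solutions that split changes in the grand coalition worth equally. For three or more players, neither part of regularity can be omitted. Finally, we characterize the regular solutions that satisfy composition up and down with none of the ELS axioms assumed, and we characterize active-player consistency without linearity or symmetry.
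\end{abstract}

\section{Introduction}

The amount that a group has to divide is often revised after a division has been proposed. Composition axioms ask that correcting the proposal lead to the same payoffs as starting afresh. They have a long history in surplus sharing and rationing \citep{moulin1987,young1988,moulin2000}, where they select families of mostly nonlinear rules. Most recently, \citet{schlegel2026} has determined all bilaterally consistent rules for claims problems that satisfy both composition up and composition down.

\citet{fknt_pd} carry these axioms over to games with transferable utility (TU-games) and use them to characterize proportional division. \citet{fknt_els}, henceforth FKNT, study three versions: \emph{composition up}, \emph{insider-guaranteed composition down}, and \emph{outsider-guaranteed composition down}. Their main theorem states that the three coincide for efficient, linear, and symmetric (ELS) values, and that they select the egalitarian value and the affine combinations of the values of \citet{dragan1992}. Outside the ELS class, FKNT give examples that separate the axioms. They leave open whether the outsider-guaranteed version implies the insider-guaranteed one, and they propose the study of more general solutions.

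This paper takes up both problems. Our first result answers the open question affirmatively, with no assumption on the solution (Theorem~\ref{thm:OI}).

Our second result removes linearity. We call a solution \emph{regular} if it is continuous and responds differentiably when an additive game is added. All linear solutions are regular, and so are all continuous covariant solutions, such as the prenucleolus. For regular solutions that are efficient and treat equals equally, we characterize each composition axiom and each combination of them (Theorem~\ref{thm:main}). The axioms are no longer equivalent, but the dichotomy found by FKNT persists. A solution satisfying composition up and either version of composition down is the egalitarian value, or else it is covariant and splits changes in the grand coalition worth equally. One might hope for the same conclusion under continuity alone. We show that it fails, even for piecewise linear solutions, whenever there are at least three players.

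Our third result removes efficiency and symmetry as well (Theorem~\ref{thm:general}). If a regular solution satisfies composition up and down, then it either ignores the grand coalition worth or is efficient up to a constant. Moreover, it divides changes in that worth in fixed shares and is covariant on its own range. The same method also characterizes active-player consistency, a further axiom of FKNT, without linearity or symmetry (Theorem~\ref{thm:AC}).

The common idea is that each axiom makes a certain map idempotent. We prove that a differentiable idempotent map has the same rank at all of its fixed points, even when its derivative is discontinuous, and that this rank is preserved under continuous deformation. A computation at a single game then constrains the solution at every game.

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:comp} treats the composition axioms, and Section~\ref{sec:AC} treats active-player consistency. Section~\ref{sec:concl} concludes. The appendices contain the proofs of the lemmas and the examples.

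\section{Preliminaries}\label{sec:prelim}

Fix a player set $N=\{1,\dots,n\}$ with $n\ge2$. Let $\V$ be the vector space of games $v:2^N\to\R$ with $v(\emptyset)=0$. A solution is a map $\varphi:\V\to\R^n$. For $x\in\R^n$, write $x(S)=\sum_{i\in S}x_i$ and $\overline x=x(N)/n$. The unit vectors are $e_1,\dots,e_n$, and $\one=\sum_i e_i$.

The \textbf{additive game} $\widehat x$ is given by $\widehat x(S)=x(S)$. The \textbf{unanimity game} $u_T$ has worth $1$ on the supersets of $T\ne\emptyset$ and $0$ elsewhere, so $u_{\{i\}}=\widehat{e_i}$. The game $u_N^*$ has worth $1$ on every nonempty coalition. For $t\in\R$, let $v^t=v+(t-v(N))u_N$, the game $v$ with its grand coalition worth reset to $t$.

Let $\V^\circ$ be the space of games that vanish on $N$ and on all singletons. Every game can be written uniquely as
\[
v=[c,t,z]:=\widehat c+(t-c(N))u_N+z,\qquad c\in\R^n,\ t\in\R,\ z\in\V^\circ .
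\]
Here $c_i=v(\{i\})$ and $t=v(N)$. We also write $v^\circ$ for $z$. The egalitarian value and the CIS value \citep{df1991} are
\[
ED([c,t,z])=\frac tn\one,\qquad CIS([c,t,z])=c+\frac{t-c(N)}{n}\one .
\]

We use the following standard axioms.

\medskip
\noindent\textbf{Efficiency (E)}: $\sum_i\varphi_i(v)=v(N)$ for all $v\in\V$.

\noindent\textbf{Equal Treatment (ET)}: $\varphi_i(v)=\varphi_j(v)$ whenever $v(S\cup\{i\})=v(S\cup\{j\})$ for all $S\subseteq N\setminus\{i,j\}$.

\noindent\textbf{Inessential Game Property (IGP)}: $\varphi(\widehat x)=x$ for all $x\in\R^n$.

\noindent\textbf{Covariance (COV)}:\footnote{We use this term for covariance under translations only.} $\varphi(v+\widehat x)=\varphi(v)+x$ for all $v\in\V$ and $x\in\R^n$.
\medskip

A solution satisfies \textbf{linearity (L)} if it is a linear map, and \textbf{symmetry (SYM)} if it commutes with permutations of the players. (SYM) implies (ET). An ELS value satisfies (E), (L), and (SYM). In place of (L), we impose the following weaker requirement.

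\medskip
\noindent\textbf{Regularity (R)}: $\varphi$ is continuous, and for each $v\in\V$ the map $x\mapsto\varphi(v+\widehat x)$ is differentiable on $\R^n$.
\medskip

Differentiability is meant in the usual (Fr\'echet) sense, and the derivative need not be continuous. It is required along only $n$ of the $2^n-1$ dimensions of $\V$, and it is automatic under (COV).

\section{Composition Axioms}\label{sec:comp}

\subsection{Definitions and a General Implication}

Suppose that the payoffs $x=\varphi(v^t)$ have been computed for a provisional worth $t$. They may be paid out and deducted from the game, or they may serve as guarantees to the members or to the nonmembers of each coalition. The resulting games are $v-\widehat x$ and
\[
D_I(x,v)=\widehat x+(v(N)-x(N))u_N,\qquad
D_O(x,v)=\widehat x+(v(N)-x(N))u_N^* .
\]
The axioms of FKNT require the following for all $v\in\V$ and $t\in\R$.

\medskip
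\noindent\textbf{Composition Up (CU)}: $\varphi(v)=\varphi(v^t)+\varphi\bigl(v-\widehat{\varphi(v^t)}\bigr)$.

\noindent\textbf{Insider-Guaranteed Composition Down \CDI}: $\varphi(v)=\varphi\bigl(D_I(\varphi(v^t),v)\bigr)$.

\noindent\textbf{Outsider-Guaranteed Composition Down \CDO}: $\varphi(v)=\varphi\bigl(D_O(\varphi(v^t),v)\bigr)$.
\medskip

In their Appendix E, FKNT separate \CDO{} from \CDI{} on a restricted domain and ask whether the former implies the latter on $\V$. It does.

\begin{theorem}\label{thm:OI}
Every solution that satisfies \CDO{} satisfies \CDI.
\end{theorem}

\begin{proof}
Fix $v$ and $t$, and put $x=\varphi(v^t)$, $s=x(N)$, and $v'=D_I(x,v)$. Then $D_O(x,v^s)=\widehat x=(v')^s$. Applying \CDO{} to the game $v^s$ with provisional worth $t$ gives $\varphi(v^s)=\varphi((v')^s)$. Call this vector $y$. Now apply \CDO{} to $v$ and to $v'$ with provisional worth $s$. Since $v(N)=v'(N)$,
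\[
\varphi(v)=\varphi(D_O(y,v))=\varphi(D_O(y,v'))=\varphi(v').\qedhere
\]
\end{proof}

\subsection{Characterization without Linearity}

A \textbf{sharing flow} is a continuous map $(\tau,x)\mapsto\Phi_\tau(x)$ from $\R\times\R^n$ to $\R^n$ such that
\[
\Phi_0=\id,\qquad \Phi_{s+\tau}=\Phi_s\circ\Phi_\tau,\qquad \sum_i\bigl(\Phi_\tau(x)\bigr)_i=x(N)+\tau .
\]
It describes how holdings $x$ evolve as an amount $\tau$ is gradually distributed. For instance, any Lipschitz map $a:\R^n\to\R^n$ with $\sum_i a_i=1$ generates a sharing flow through the equation $\dot x=a(x)$.

\begin{theorem}\label{thm:main}
Suppose that $\varphi$ satisfies (E), (ET), and (R). Then:
\begin{itemize}
\item[(I)] $\varphi$ satisfies (CU) if and only if either it satisfies (COV), or there are sharing flows $(\Phi^z)_{z\in\V^\circ}$ such that
\[
\varphi([c,t,z])=c-\Phi^z_{-t}(c)\quad\text{for all } c,t,z.
\]
\item[(II)] $\varphi$ satisfies \CDI{} if and only if either $\varphi=ED$, or $\varphi$ satisfies (IGP) and there is a sharing flow $\Phi$ such that
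\[
\varphi(v+\tau u_N)=\Phi_\tau(\varphi(v))\quad\text{for all } v,\tau.
\]
\item[(III)] $\varphi$ satisfies \CDO{} if and only if either $\varphi=ED$, or the second alternative in (II) holds and $\varphi(\widehat x+\tau u_N^*)=\Phi_\tau(x)$ for all $x,\tau$.
\item[(IV)] $\varphi$ satisfies (CU) and \CDI{} if and only if it satisfies all three composition axioms, if and only if either $\varphi=ED$ or there is a map $h:\V^\circ\to\R^n$ such that
\begin{equation}\label{eq:CISh}
\varphi(v)=CIS(v)+h(v^\circ)\quad\text{for all } v.
\end{equation}
\end{itemize}
\end{theorem}

Formula \eqref{eq:CISh} is equivalent to (COV) together with $\varphi(v+\tau u_N)=\varphi(v)+\frac\tau n\one$. The solution it defines satisfies (E), (ET), and (R) exactly when $h$ is continuous, has coordinates summing to zero, and satisfies (ET) on $\V^\circ$.

The proof uses three lemmas, proved in Appendices~\ref{app:rank} and~\ref{app:lemmas}. A \textbf{differentiable retraction} of $\R^d$ is a differentiable map $Q:\R^d\to\R^d$ with $Q\circ Q=Q$. Its image is its set of fixed points. At any fixed point $y$, the chain rule shows that $DQ(y)$ is a linear projection.

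\begin{lemma}\label{lem:rank}
The following statements hold.
\begin{itemize}
\item[(i)] If $Q$ is a differentiable retraction, then $DQ(y)$ has the same rank at all fixed points $y$. We call this number the \textbf{rank of $Q$}.
\item[(ii)] If two differentiable retractions of $\R^d$ have the same rank and the image of one contains the image of the other, then the images coincide.
\item[(iii)] Let $\Lambda$ be a connected metric space. If $(\lambda,x)\mapsto Q_\lambda(x)$ is continuous on $\Lambda\times\R^d$ and every $Q_\lambda$ is a differentiable retraction, then all $Q_\lambda$ have the same rank.
\end{itemize}
\end{lemma}

Comparing with affine retractions in (ii), we see that a differentiable retraction of rank $0$ is constant and that one of rank $d$ is the identity.

\begin{lemma}\label{lem:q}
Suppose that $\varphi$ satisfies (R) and (CU). Then, for each $v\in\V$,
\[
q_v(x):=x-\varphi(v+\widehat x)
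\]
is a differentiable retraction of $\R^n$, and its rank does not depend on $v$.
\end{lemma}

\begin{lemma}\label{lem:zero}
Suppose that $\varphi$ satisfies (E), (ET), and (R), and let $\rho(x)=\varphi(\widehat x)$. Then $\rho$ fixes every multiple of $\one$, and there is $a\in\R$ such that $D\rho(0)x=ax+(1-a)\overline x\one$ for all $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho$ and $a$ be as in Lemma~\ref{lem:zero}. If $\rho$ or $\id-\rho$ is a retraction, then $D\rho(0)$ is a projection, so $a\in\{0,1\}$. Note also that $ED$ satisfies all three composition axioms.

\medskip
\noindent(I) Define $\Phi^z_\tau(c):=c-\varphi([c,-\tau,z])$. This map is continuous, and its coordinates sum to $c(N)+\tau$. By (E), axiom (CU) for the game $[c,s,z]$ and provisional worth $t$ reads
\[
\varphi([c,s,z])=\varphi([c,t,z])+\varphi([\Phi^z_{-t}(c),\,s-t,\,z]),
\]
that is,
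\begin{equation}\label{eq:group}
\Phi^z_{-s}(c)=\Phi^z_{t-s}\bigl(\Phi^z_{-t}(c)\bigr).
\end{equation}
Thus the second alternative implies (CU). It is immediate that (COV) implies (CU).

Conversely, assume (CU). Since $q_0=\id-\rho$, Lemma~\ref{lem:q} leaves two cases. If $a=1$, every $q_v$ has rank $0$ and is constant. The equality $q_v(x)=q_v(0)$ is (COV). If $a=0$, every $q_v$ has rank $n-1$. By (E), its image lies in the hyperplane $\{x:x(N)=-v(N)\}$, and by Lemma~\ref{lem:rank}(ii) it is the whole hyperplane. When $v(N)=0$, this gives $q_v(0)=0$, or $\varphi(v)=0$. Hence $\Phi^z_0=\id$, and by \eqref{eq:group} each $\Phi^z$ is a sharing flow.

\medskip
\noindent(II) Define $\Psi_\tau(x):=\varphi(\widehat x+\tau u_N)$. By (E), axiom \CDI{} is equivalent to
\begin{equation}\label{eq:CDI}
\varphi(v+\tau u_N)=\Psi_\tau(\varphi(v))\quad\text{for all } v,\tau.
\end{equation}
Under the second alternative, taking $v=\widehat x$ gives $\Psi=\Phi$, so \eqref{eq:CDI} holds.

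Conversely, assume \eqref{eq:CDI}. The case $\tau=0$ shows that $\rho$ is a retraction with image $\varphi(\V)$. If $a=0$, it has rank $1$, and its image contains the line $\R\one$. Lemma~\ref{lem:rank}(ii) gives $\varphi(\V)=\R\one$, so $\varphi=ED$ by (E). If $a=1$, it has rank $n$, so $\rho=\id$, which is (IGP). Then $\Psi_0=\id$, and \eqref{eq:CDI} at $v=\widehat x+su_N$ gives $\Psi_{s+\tau}=\Psi_\tau\circ\Psi_s$. Thus $\Psi$ is the required sharing flow.

\medskip
\noindent(III) By Theorem~\ref{thm:OI} and part (II), we may restrict attention to the second alternative in (II). By (E), axiom \CDO{} then reads
\[
\Phi_\tau(\varphi(v))=\varphi\bigl(\widehat{\varphi(v)}+\tau u_N^*\bigr)\quad\text{for all } v,\tau.
\]
This is the stated condition, because $\varphi(\V)=\R^n$ by (IGP).

\medskip
\noindent(IV) Suppose that $\varphi\ne ED$ satisfies (CU) and \CDI. By (II), it satisfies (IGP), so $a=1$. By the proof of (I), it satisfies (COV). The flow in (II) is therefore
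\[
\Phi_\tau(x)=\varphi(\widehat x+\tau u_N)=x+\varphi(\tau u_N)=x+\tfrac\tau n\one .
\]
Hence $\varphi([c,t,z])=\varphi(z)+c+\frac{t-c(N)}{n}\one$, which is \eqref{eq:CISh}.

Conversely, assume \eqref{eq:CISh}. Then (COV) holds, and so does (CU). By (E) and (ET), we have $\varphi(\tau u_N^*)=\frac\tau n\one$ for all $\tau$. Together with (COV), this shows that the conditions in (II) and (III) hold with $\Phi_\tau(x)=x+\frac\tau n\one$.
\end{proof}

Appendix~\ref{app:examples} shows that, for $n\ge3$, neither half of (R) can be omitted, and that (E), (SYM), and (R) yield no further implication among the composition axioms. Moreover, every solution listed in (IV) is affine along additive games. So for continuous solutions satisfying (E), (ET), (CU), and \CDI, the differentiability in (R) is necessary as well as sufficient for the dichotomy.

\subsection{Characterization without Efficiency, Linearity, or Symmetry}

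Without (ET), there are solutions that lie between the two alternatives of Theorem~\ref{thm:main}(IV). The next two properties describe them all.

\medskip
\noindent\textbf{Fixed Shares (FS)}: There are $w\in\R^n$ and $\kappa\in\R$ such that
\[
\varphi(\kappa u_N)=0,\qquad \varphi(v+\tau u_N)=\varphi(v)+\tau w\quad\text{for all } v,\tau,
\]
and either $w=0$, or $\sum_i\varphi_i(v)=v(N)-\kappa$ for all $v$.

\medskip
\noindent\textbf{Range Covariance (RC)}: $\varphi\bigl(v-\widehat{\varphi(v)}+\widehat x\bigr)=x$ for all $v\in\V$ and $x\in\varphi(\V)$.
\medskip

(RC) demands covariance only for those translations that lead to a payoff vector selected in some game. When $0\in\varphi(\V)$, it implies that each game is uniquely a sum $\widehat x+v'$ with $x\in\varphi(\V)$ and $\varphi(v')=0$, and that the solution selects $x$.

\begin{theorem}\label{thm:general}
Suppose that $\varphi$ satisfies (R). Then the following are equivalent:
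\begin{itemize}
\item[(I)] $\varphi$ satisfies (CU) and \CDI.
\item[(II)] $\varphi$ satisfies (FS) and (RC).
\end{itemize}
Moreover, $\varphi$ satisfies (CU) and \CDO{} if and only if (II) holds and $\varphi(\tau u_N^*)=\varphi(\tau u_N)$ for all $\tau\in\R$.
\end{theorem}

We need one more lemma, proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:FS}
Continuity, (CU), and \CDI{} together imply (FS).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(I) $\Rightarrow$ (II): Lemma~\ref{lem:FS} gives (FS). Let $\rho(x)=\varphi(\kappa u_N+\widehat x)$. For $x=\varphi(v)$, axioms \CDI{} and (FS) give
\[
x=\varphi\bigl(\widehat x+(v(N)-x(N))u_N\bigr)=\rho(x).
\]
Thus $\rho$ is a differentiable retraction with image $\varphi(\V)$. Both $\rho$ and $q_{\kappa u_N}=\id-\rho$ fix $0$, where their derivatives are complementary projections. Their ranks therefore sum to $n$. Fix $v\in\V$. By Lemma~\ref{lem:q}, the product map $\rho\times q_v$ is a differentiable retraction of $\R^{2n}$ of rank $n$, with image $\varphi(\V)\times q_v(\R^n)$.

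Define $\sigma:\R^n\to\R^{2n}$ and $\mu:\R^{2n}\to\R^n$ by
\[
\sigma(y)=\bigl(\varphi(v+\widehat y),\,q_v(y)\bigr),\qquad \mu(x,x')=x+x' .
\]
Since $\mu\circ\sigma=\id$, the map $\sigma\circ\mu$ is also a differentiable retraction of $\R^{2n}$ of rank $n$. Its image $\sigma(\R^n)$ lies in $\varphi(\V)\times q_v(\R^n)$, so the two sets coincide by Lemma~\ref{lem:rank}(ii). Hence, for $x\in\varphi(\V)$, there is $y$ with $\sigma(y)=(x,q_v(0))=(x,-\varphi(v))$. Applying $\mu$ gives $y=x-\varphi(v)$, and the first component gives $\varphi(v+\widehat y)=x$. This is (RC).

\medskip
\noindent(II) $\Rightarrow$ (I): Fix $v$ and $t$, and put $x=\varphi(v^t)$, $s=v(N)-x(N)$, and $y=\varphi(su_N)$. In either case of (FS),
\[
y=(s-\kappa)w=(v(N)-t)w,\qquad\text{so}\qquad \varphi(v)=x+y.
\]
Applying (RC) to the game $v$ and the vector $y$ gives $\varphi(v-\widehat x)=y$, which is (CU). Applying it to the game $su_N$ and the vector $x+y$ gives $\varphi(su_N+\widehat x)=x+y$, which is \CDI.

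\medskip
If also $\varphi(su_N^*)=\varphi(su_N)$, the last step applies to $su_N^*$ and gives \CDO. Conversely, (CU) and \CDO{} imply (I) by Theorem~\ref{thm:OI}, and hence (II). Applying \CDO{} to $\tau u_N$ with provisional worth $\kappa$ then gives $\varphi(\tau u_N)=\varphi(\tau u_N^*)$.
\end{proof}

\begin{remark}
Both cases of (FS) occur. The solution $\varphi([c,t,z])=c$ satisfies (II) with $w=0$, and $\varphi([c,t,z])=\frac{t-\kappa}{n}\one$ satisfies it for any $\kappa$. The range need not be a linear space: for $n=3$, the efficient solution $\varphi([c,t,z])=(c_1,\,c_1^2,\,t-c_1-c_1^2)$ satisfies (II) with $w=e_3$.
\end{remark}

\subsection{Connections with Earlier Results}

Let $\psi^1,\dots,\psi^{n-1}$ be the values of \citet{dragan1992}. We need only one fact about them, due to \citet{wang2019}: their affine combinations are exactly the ELS values that satisfy (IGP).

\begin{theorem*}[\citealp{fknt_els}, Theorem 1]
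For an ELS value, each of (CU), \CDI, and \CDO{} holds if and only if the value is $ED$ or an affine combination of $\psi^1,\dots,\psi^{n-1}$.
\end{theorem*}

This is the linear case of Theorem~\ref{thm:main}. Under (L), (COV) and (IGP) coincide. The second alternative in (I) gives $\varphi(v^0)=0$, so that $\varphi(v)=v(N)\varphi(u_N)=ED(v)$. Each axiom therefore forces $\varphi=ED$ or (IGP). Conversely, an ELS value with (IGP) has the form \eqref{eq:CISh}.

For $n\ge3$, the family \eqref{eq:CISh} is infinite-dimensional. It contains the per capita prenucleolus, which is covariant and splits changes in $v(N)$ equally; see \citet{cls2020}, who call the latter property equal surplus division.

The identity $\varphi(\widehat{\varphi(v)})=\varphi(v)$, with which our analysis of \CDI{} begins, is the \emph{renegotiation-proofness} used in the proof of FKNT. Pairs of retractions that sum to the identity, such as $\rho$ and $\id-\rho$ in the proof of Theorem~\ref{thm:general}, are studied in convex geometry as \emph{mutually polar retractions} \citep{nemeth2020}.

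\section{Active-Player Consistency}\label{sec:AC}

FKNT also consider paying off the players outside a coalition and asking that its members be unaffected.

\medskip
\noindent\textbf{Active-Player Consistency (AC)}: For all $v\in\V$, $S\subsetneq N$, and $i\in S$,
\[
\varphi_i(v)=\varphi_i\Bigl(v-\sum_{j\notin S}\varphi_j(v)u_{\{j\}}\Bigr).
\]

Their Theorem 2 states that an ELS value satisfies (AC) if and only if it is an affine combination of $\psi^1,\dots,\psi^{n-1}$. They also replace (L) by a bargaining axiom, which in the presence of (E) and (AC) implies (L) again. The next result covers nonlinear and asymmetric solutions.

\begin{theorem}\label{thm:AC}
Suppose that $\varphi$ satisfies (E) and (R). Then the following are equivalent:
\begin{itemize}
\item[(I)] $\varphi$ satisfies (AC).
\item[(II)] There is a nonempty $M\subseteq N$ such that, for all $v$ and $\tau$, we have $\varphi_j(v)=0$ if $j\notin M$, and $\varphi(v+\tau u_{\{j\}})=\varphi(v)+\tau e_j$ if $j\in M$.
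\end{itemize}
In particular, under (E), (ET), and (R), axiom (AC) is equivalent to (COV).
\end{theorem}

\begin{proof}
Under (II), subtracting $\varphi_j(v)u_{\{j\}}$ from any game affects no player other than $j$, so (AC) holds.

Conversely, assume (AC) and fix $j$. Taking $S=N\setminus\{j\}$ and using (E), we obtain $\varphi_j(v-\varphi_j(v)u_{\{j\}})=0$ for all $v$. Hence
\[
f_v(\tau):=\tau-\varphi_j(v+\tau u_{\{j\}})
\]
is a differentiable retraction of $\R$. By Lemma~\ref{lem:rank}(iii), its rank does not depend on $v$. If the rank is $1$, every $f_v$ is the identity, so $\varphi_j=0$. If the rank is $0$, every $f_v$ is constant, so $\varphi_j(v+\tau u_{\{j\}})=\varphi_j(v)+\tau$. In that case $v$ and $v+\tau u_{\{j\}}$ have the same reduced game for $S=N\setminus\{j\}$, and (AC) shows that all other payoffs agree in the two games. Let $M$ be the set of players for whom the rank is $0$. It is nonempty by (E).

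Under (ET), we have $\varphi_j(u_N)=1/n$ for all $j$, so $M=N$ and (II) is (COV).
\end{proof}

\section{Conclusion}\label{sec:concl}

In the theorem of FKNT, linearity is what makes the three composition axioms equivalent. It is not needed for the dichotomy between the egalitarian value and the covariant solutions, which holds for regular solutions once composition up and down are both imposed. Without efficiency and equal treatment, the two alternatives become instances of a single property, range covariance.

Two problems remain. We have not classified the solutions that violate (R), and Example~\ref{ex:PL} shows that new forms appear among them. Our proofs also let the provisional worth range over $\R$, as the axioms do. The order-restricted versions familiar from claims problems would need a separate analysis.

\appendix
\begin{center}
\Large\textbf{Appendix: Omitted Proofs}
\end{center}

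\section{Proof of Lemma~\ref{lem:rank}}\label{app:rank}

For continuously differentiable retractions, (i) and (ii) follow from the classical fact that the image is a connected submanifold \citep[see][]{in1995}. As we do not assume that $DQ$ is continuous, we argue by local homology. Claim~\ref{cl:glue} adapts the usual construction of fundamental classes \citep[Lemma 3.27]{hatcher2002}. Claim~\ref{cl:baire} is in the spirit of the local orientability theorem of \citet{bredon1969} and of the category arguments used for everywhere differentiable maps, as in \citet{sr2002}.

Let $Q$ be a differentiable retraction of $\R^d$. Its image $K$ is closed and connected. For $y\in K$, let $m(y)=\rank DQ(y)$. We use singular homology with coefficients in $\mathbb Z/2$. For compact $L\subseteq K$, write $H_j(K|L)=H_j(K,K\setminus L)$. A class $\alpha\in H_j(K|L)$ restricts to every compact subset of $L$, and $\alpha_y$ denotes its restriction to a point $y$.

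When a linear projection $P$ is given, lengths, open balls $B$, and closed balls $\overline B$ refer to the norm $\|h\|_P=(|Ph|^2+|h-Ph|^2)^{1/2}$, where $|\cdot|$ is the standard norm. In this norm $P$ is orthogonal. We usually omit the subscript, and we write $T$ for the image of $P$.

\begin{claim}\label{cl:local}
Let $z\in K$, let $P$ be a projection of rank $p$, and let $0\le s<b$. Suppose that
\begin{equation}\label{eq:flat}
\|Q(z+h)-z-Ph\|\le\frac{\|h\|+s}{10}\qquad\text{whenever }\|h\|\le b .
\end{equation}
Put $W=K\cap B(z,b)$, $L=K\cap\overline B(z,s)$, and $\pi(y)=P(y-z)$. Then $\pi$ maps $W\setminus L$ into $T\setminus\{0\}$. Moreover, the restriction $H_j(K|L)\to H_j(K|\{z\})$ is zero for $j\ne p$ and factors through $\mathbb Z/2$ for $j=p$.
\end{claim}

\begin{proof}
Let $X=\{h\in T:\|h\|<b\}$ and $X'=\{h\in X:\|h\|>s/2\}$. If $z+h\in W\setminus L$, then $Q(z+h)=z+h$ and $\|h\|>s$, so \eqref{eq:flat} gives $\|Ph\|>\frac45\|h\|$. Thus $\pi$ maps the pair $(W,W\setminus L)$ to $(X,X')$. For $h\in X'$, \eqref{eq:flat} gives $\|Q(z+h)-z-h\|<\frac3{10}\|h\|$. Thus $h\mapsto Q(z+h)$ maps $(X,X')$ to $(K,K\setminus\{z\})$.

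The composite is homotopic to the inclusion through $z+h\mapsto Q(z+(1-\theta)h+\theta Ph)$, $\theta\in[0,1]$. This is a homotopy of pairs: for $z+h\in W\setminus L$, it stays within $\|h\|/5$ of $z+Ph$ and so avoids $z$. By excision, $H_j(W,W\setminus L)\cong H_j(K|L)$. The restriction therefore factors through $H_j(X,X')$, which is $\mathbb Z/2$ for $j=p$ and zero otherwise.
\end{proof}

Taking $P=DQ(y)$, $s=0$, and $b$ small, we see that $H_j(K|\{y\})$ vanishes for $j\ne m(y)$ and has at most two elements for $j=m(y)$.

Call $y\in K$ \emph{good} if there are a compact neighborhood $L$ of $y$ in $K$, an integer $j$, and a class in $H_j(K|L)$ that is nonzero at every point of $L$. In that case $m=j$ on $L$. Hence the good points form an open subset of $K$ on which $m$ is locally constant.

\begin{claim}\label{cl:glue}
Let $C$ be a compact set of good points.
\begin{itemize}
\item[(a)] For any $\beta\in H_j(K|C)$, the set $\{y\in C:\beta_y=0\}$ is open and closed in $C$.
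\item[(b)] Suppose that $m=j$ on $C$. Then a class in $H_j(K|C)$ that vanishes at every point is zero, and there is a class in $H_j(K|C)$ that vanishes at no point.
\end{itemize}
\end{claim}

\begin{proof}
(a) If $\beta_y=0$, a chain representing $\beta$ differs by a boundary from a chain that avoids $y$. The latter has compact support, so $\beta$ restricts to zero on a compact neighborhood of $y$ in $C$. If $\beta_y\ne0$, take a class $\alpha$ witnessing that $y$ is good. Then $\alpha$ and $\beta$ have the same degree, and $\alpha_y=\beta_y$. By the first case applied to their difference, they agree near $y$ in $C$. So $\beta$ is nonzero at all points near $y$.

(b) For compact $C_1,C_2\subseteq C$, the Mayer--Vietoris sequence
\[
H_{i+1}(K|C_1\cap C_2)\to H_i(K|C_1\cup C_2)\to H_i(K|C_1)\oplus H_i(K|C_2)\to H_i(K|C_1\cap C_2)
\]
is exact. Suppose that $H_{i+1}(K|C')=0$ for all compact $C'\subseteq C$. This is true for $i>d$, since $(K,K\setminus C')$ is a retract of the pair of open sets $(\R^d,Q^{-1}(K\setminus C'))$. Then a class of degree $i$ that vanishes on two compact sets vanishes on their union. By compactness and the proof of (a), a class in $H_i(K|C')$ that vanishes at every point is zero. If $i>j$, every class vanishes at every point, so $H_i(K|C')=0$. Downward induction to $i=j$ proves the first assertion, for $C$ and for all its compact subsets.

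Now write $C$ as a finite union of compact sets, each carrying a nowhere vanishing class. Such classes agree pointwise on intersections, so their restrictions to intersections are equal. By exactness, they can be glued together one at a time.
\end{proof}

\begin{claim}\label{cl:baire}
Every point of $K$ is good.
\end{claim}

\begin{proof}
Suppose that the closed set $A$ of points of $K$ that are not good is nonempty. Choose a countable dense subset $\mathcal P$ of the set of linear projections. For $P\in\mathcal P$ and an integer $k\ge1$, let $A_{P,k}$ be the set of $y\in A$ such that
\begin{equation}\label{eq:uniform}
\|Q(y+h)-y-Ph\|_P\le\|h\|_P/100
\end{equation}
whenever $\|h\|_P\le1/k$. These sets are closed. They cover $A$, because we may take $P$ close to $DQ(y)$, and the norms $\|\cdot\|_P$ are uniformly equivalent for such $P$. By Baire's theorem, some $A_{P,k}$ has an interior point relative to $A$. After translating and rescaling, we may assume that $0\in A$ and that \eqref{eq:uniform} holds for all $y\in A$ with $\|y\|\le1$ and all $\|h\|\le4$.

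Let $p=\rank P$, let $\Delta$ be the closed unit ball of $T$, and let $L_0=K\cap\overline B(0,1/2)$. On $\Delta$ we have $\|Q(h)-h\|\le1/100$, so $Q$ maps $(\Delta,\partial\Delta)$ to $(K,K\setminus L_0)$.\footnote{If $p=0$, then $\Delta$ is a point and $\partial\Delta$ is empty.} Let $\alpha\in H_p(K|L_0)$ be the image of the generator. We show that $\alpha_z\ne0$ for every $z\in K$ with $\|z\|\le1/4$. This makes $0$ a good point, a contradiction.

Let $y$ be a point of $A$ nearest to $z$, and put $\delta=\|z-y\|\le1/4$. Apply \eqref{eq:uniform} at $y$ to the increments $z+h-y$ and $z-y$, and subtract. This gives
\begin{equation}\label{eq:near}
\|Q(z+h)-z-Ph\|\le\frac{\|h\|+2\delta}{100}\qquad\text{whenever }\|h\|\le3 .
\end{equation}
So \eqref{eq:flat} holds with $b=3$ and $s=\delta/5$. Take $W$, $L$, and $\pi$ as in Claim~\ref{cl:local}, and note that $L\subseteq L_0$ and $Q(\Delta)\subseteq W$. On $\Delta$ we have $\|\pi(Q(h))-h\|\le\frac1{100}+\frac14<1$. Hence $\pi\circ Q:(\Delta,\partial\Delta)\to(T,T\setminus\{0\})$ is homotopic to the inclusion. Since this map factors through $(W,W\setminus L)$, the restriction of $\alpha$ to $L$ is nonzero. If $\delta=0$, then $L=\{z\}$ and we are done.

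If $\delta>0$, let $C=Q(\overline B(z,\delta/5))$. This set is compact and connected, and it contains $L$. By \eqref{eq:near}, it lies in $B(z,\delta)$, and hence in $L_0\setminus A$. Thus $m$ has a constant value $j$ on $C$. By Claim~\ref{cl:glue}(b), the restriction $H_j(K|L)\to H_j(K|\{z\})$ is nonzero, so $j=p$ by Claim~\ref{cl:local}. The restriction of $\alpha$ to $C$ is nonzero, because $C\supseteq L$. By Claim~\ref{cl:glue}(b), $\alpha$ is nonzero at some point of $C$. By Claim~\ref{cl:glue}(a), it is nonzero at every point of $C$, including $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
(i) By Claim~\ref{cl:baire}, $m$ is locally constant on the connected set $K$.

\medskip
\noindent(ii) Let $Q'$ have image $K'\subseteq K$ and the same rank $p$ as $Q$. Fix $z\in K'$, and put $P=DQ(z)$. Since $Q\circ Q'=Q'$, the image of $DQ'(z)$ lies in $T$, and it equals $T$ by dimension. Thus $f(h):=Q'(z+h)=z+h+o(\|h\|)$ for $h\in T$.

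Apply Claim~\ref{cl:local} with $s=0$ and $b$ small. For a sufficiently small closed ball $\Delta\subseteq T$ centered at $0$, we have $f(\Delta)\subseteq W$ and $\|\pi(f(h))-h\|<\|h\|$ on $\partial\Delta$. Choose a compact neighborhood $C$ of $z$ in $K$ that misses $f(\partial\Delta)$. Then $f$ defines a class $\beta\in H_p(K|C)$, and composing with $\pi$ shows that $\beta_z\ne0$. By Claims~\ref{cl:glue}(a) and~\ref{cl:baire}, $\beta_y\ne0$ for all $y\in K$ near $z$. Every such $y$ must lie in $f(\Delta)\subseteq K'$. So $K'$ is open in $K$. Being closed and nonempty, it equals $K$.

\medskip
\noindent(iii) Fix $\lambda_0$ and a fixed point $y$ of $Q_{\lambda_0}$, and put $P=DQ_{\lambda_0}(y)$. Choose $b>0$ such that \eqref{eq:flat} holds for $Q_{\lambda_0}$ at $y$ with $s=0$. Let $z_\lambda=Q_\lambda(y)$. As $\lambda\to\lambda_0$, the vector $Q_\lambda(z_\lambda+h)-z_\lambda$ tends to $Q_{\lambda_0}(y+h)-y$ uniformly on $\|h\|\le b$. For $\lambda$ near $\lambda_0$, inequality \eqref{eq:flat} therefore holds for $Q_\lambda$ at $z_\lambda$ with $s=b/2$. By Claims~\ref{cl:glue}(b) and~\ref{cl:baire}, the corresponding restriction map in Claim~\ref{cl:local} is nonzero in the degree equal to the rank of $Q_\lambda$. That rank is therefore $\rank P$. So the rank is locally constant on $\Lambda$, and hence constant.
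\end{proof}

\section{Proofs of the Other Lemmas in Section~\ref{sec:comp}}\label{app:lemmas}

Setting $t=v(N)$ in (CU) gives
\begin{equation}\label{eq:residual}
\varphi\bigl(v-\widehat{\varphi(v)}\bigr)=0\quad\text{for all } v\in\V .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:q}]
Applied to $v+\widehat x$, equation \eqref{eq:residual} gives $\varphi(v+\widehat{q_v(x)})=0$. Hence $q_v(q_v(x))=q_v(x)$. By (R), $q_v(x)$ is differentiable in $x$ and continuous in $(v,x)$. Now apply Lemma~\ref{lem:rank}(iii) with $\Lambda=\V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Let $P=D\rho(0)$. By (E) and (ET), $\rho(\tau\one)=\tau\one$, so $P\one=\one$. By (ET), all players other than $i$ receive the same payoff in $\rho(\tau e_i)$. Hence $Pe_i=a_ie_i+b_i\one$ for some numbers $a_i,b_i$. The equation $P\one=\one$ gives $a_i=1-\sum_kb_k$, so the $a_i$ have a common value $a$. Finally, (E) gives $a+nb_i=1$.
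\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:FS}]
Let $g(s)=\varphi(su_N)$ and $\gamma(s)=\sum_ig_i(s)$. Fix $v$ and $t$, and put $x=\varphi(v^t)$ and $k=v^t-\widehat x$. By \eqref{eq:residual}, $\varphi(k)=0$. Applying \CDI{} to $k^r$ with provisional worth $k(N)$ gives $\varphi(k^r)=g(r)$ for all $r\in\R$. Since $v^s-\widehat x=k^{s-x(N)}$, axiom (CU) yields
\begin{equation}\label{eq:path}
\varphi(v^s)=x+g(s-x(N))\quad\text{for all } s\in\R .
\end{equation}
For $v=0$, this reads $g(s)=g(t)+g(s-\gamma(t))$. Summing coordinates gives $\gamma(s-\gamma(t))=\gamma(s)-\gamma(t)$. The range of $\gamma$ is thus an interval closed under subtraction, so it is $\{0\}$ or $\R$.

In the first case, $g(s)=g(t)+g(s)$, so $g=0$. By \eqref{eq:path}, (FS) holds with $w=0$ and $\kappa=0$.

In the second case, $\gamma(s-r)=\gamma(s)-r$ for all $r$ and $s$, so $\gamma(s)=s-\kappa$ with $\kappa=-\gamma(0)$. Then $g(s)=g(t)+g(s-t+\kappa)$, which says that $s\mapsto g(\kappa+s)$ is additive. By continuity, $g(s)=(s-\kappa)w$ for some $w$ with $w(N)=1$. Setting $s=t$ in \eqref{eq:path} gives $x(N)=t-\kappa$. Substituting back gives $\varphi(v^s)=\varphi(v^t)+(s-t)w$, and (FS) follows.
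\end{proof}

\section{Independence of the Axioms}\label{app:examples}

Let $n\ge3$, and write $v=[c,v(N),v^\circ]$. All solutions below satisfy (E) and (SYM). The first two examples show that each half of (R) is needed.

\begin{example}[Differentiability]\label{ex:PL}
Define\footnote{FKNT use the gap between the two largest stand-alone worths to construct a solution that satisfies (CU) only. Using the smallest gap yields all three axioms, as well as continuity.}
\[
\beta(c)=\min_{i\ne j}|c_i-c_j|,\qquad r_i(c)=\frac12\sum_j\operatorname{sgn}(c_i-c_j),\qquad \varphi(v)=ED(v)+\beta(c)\,r(c).
\]
When $c$ has no ties, $r(c)$ lists the players' ranks, centered at zero. Since $\beta$ vanishes at ties, $\varphi$ is continuous and piecewise linear.

Let $x=\varphi(v^t)$. If $\beta(c)=0$, then $x$ is a multiple of $\one$. Otherwise, $x$ is ordered as $c$ is, with all consecutive gaps equal to $\beta(c)$. In both cases, $\beta(x)r(x)=\beta(c)r(c)$. The stand-alone worths in $D_I(x,v)$ and $D_O(x,v)$ differ from $x$ by multiples of $\one$, so \CDI{} and \CDO{} hold. Two players who attain the minimum in $\beta(c)$ are tied in $c-x$. Hence $\varphi(v-\widehat x)=\frac{v(N)-t}{n}\one$, and (CU) holds.

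However, $\varphi(\widehat{e_1})=\frac1n\one$, so (IGP) and (COV) fail. Also, $\varphi(v)\ne0$ when $v(N)=0$ and $c$ has no ties. Thus all four characterizations in Theorem~\ref{thm:main} fail for $\varphi$.
\end{example}

\begin{example}[Continuity]
Let $\varphi(v)=CIS(v)$ if $v^\circ$ is a multiple of $(u_N^*)^\circ$, and $\varphi(v)=ED(v)$ otherwise. Both cases occur, since $\dim\V^\circ=2^n-n-2\ge3$. Adding an additive game or a multiple of $u_N$ leaves $v^\circ$ unchanged. Hence $\varphi$ is affine along additive games and satisfies (CU). For $x=\varphi(v^t)$, both $D_I(x,v)$ and $D_O(x,v)$ fall under the first case and are assigned $x+\frac{v(N)-t}{n}\one=\varphi(v)$. So all three axioms hold, although $\varphi$ is neither $ED$ nor covariant.
\end{example}

\begin{example}[The three composition axioms]
Consider the sharing flow $\Phi_\tau(x)=(\overline x+\frac\tau n)\one+e^\tau(x-\overline x\one)$, and let
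\[
\ell(v)=\frac1{n-2}\sum_i\bigl(v(N\setminus\{i\})-v(\{i\})\bigr).
\]
Then $\ell(\widehat x)=x(N)$ and $\ell(u_N)=\ell(u_N^*)=0$. Define three smooth solutions by
\begin{align*}
\varphi^1(v)&=ED(v)+\bigl(1-e^{-v(N)}\bigr)(c-\overline c\one),\\
\varphi^2(v)&=ED(v)+e^{v(N)-c(N)}(c-\overline c\one),\\
\varphi^3(v)&=ED(v)+e^{v(N)-\ell(v)}(c-\overline c\one).
\end{align*}
We apply Theorem~\ref{thm:main}. Since $\varphi^1(v)=c-\Phi_{-v(N)}(c)$, the solution $\varphi^1$ satisfies (CU). It differs from $ED$ and violates (IGP), so it violates \CDI{} and \CDO.

Both $\varphi^2$ and $\varphi^3$ satisfy the second alternative in (II) with the flow $\Phi$, and hence \CDI. Neither splits changes in $v(N)$ equally, so both violate (CU) by (IV). At the game $\widehat x+\tau u_N^*$, the exponent is $(1-n)\tau$ for $\varphi^2$ and $\tau$ for $\varphi^3$. By (III), $\varphi^3$ satisfies \CDO{} and $\varphi^2$ does not.

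Finally, $ED$ satisfies all three axioms, and $\frac12(ED+CIS)$ satisfies none. Thus every combination not excluded by Theorems~\ref{thm:OI} and~\ref{thm:main}(IV) occurs.
\end{example}

\begin{thebibliography}{99}

\bibitem[Bredon(1969)]{bredon1969}
Bredon, G.~E. (1969): ``Wilder manifolds are locally orientable,'' \emph{Proceedings of the National Academy of Sciences}, 63, 1079--1081.

\bibitem[Calleja et al.(2020)]{cls2020}
Calleja, P., F.~Llerena, and P.~Sudh\"olter (2020): ``Monotonicity and weighted prenucleoli: A characterization without consistency,'' \emph{Mathematics of Operations Research}, 45, 1056--1068.

\bibitem[Dragan(1992)]{dragan1992}
Dragan, I. (1992): ``An average per capita formula for the Shapley value,'' \emph{Libertas Mathematica}, 12, 139--146.

\bibitem[Driessen and Funaki(1991)]{df1991}
Driessen, T.~S.~H. and Y.~Funaki (1991): ``Coincidence of and collinearity between game theoretic solutions,'' \emph{OR Spektrum}, 13, 15--30.

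\bibitem[Funaki et al.(2025a)]{fknt_els}
Funaki, Y., Y.~Koriyama, S.~Nakada, and Y.~Tamura (2025a): ``Characterizing the ELS values with fixed-population invariance axioms,'' arXiv:2511.04996.

\bibitem[Funaki et al.(2025b)]{fknt_pd}
Funaki, Y., Y.~Koriyama, S.~Nakada, and Y.~Tamura (2025b): ``Characterizations of proportional division value in TU-games via fixed-population consistency,'' arXiv:2511.05001.

\bibitem[Hatcher(2002)]{hatcher2002}
Hatcher, A. (2002): \emph{Algebraic Topology}, Cambridge University Press.

\bibitem[Ishikawa and Nishimura(1995)]{in1995}
Ishikawa, G. and T.~Nishimura (1995): ``Smooth retracts of Euclidean space,'' \emph{Kodai Mathematical Journal}, 18, 260--265.

\bibitem[Moulin(1987)]{moulin1987}
Moulin, H. (1987): ``Equal or proportional division of a surplus, and other methods,'' \emph{International Journal of Game Theory}, 16, 161--186.

\bibitem[Moulin(2000)]{moulin2000}
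Moulin, H. (2000): ``Priority rules and other asymmetric rationing methods,'' \emph{Econometrica}, 68, 643--684.

\bibitem[N\'emeth(2020)]{nemeth2020}
N\'emeth, A.~B. (2020): ``Mutually polar retractions on convex cones,'' arXiv:2012.04530.

\bibitem[Saint Raymond(2002)]{sr2002}
Saint Raymond, J. (2002): ``Local inversion for differentiable functions and the Darboux property,'' \emph{Mathematika}, 49, 141--158.

\bibitem[Schlegel(2026)]{schlegel2026}
Schlegel, C. (2026): ``Bi-compositional division rules,'' arXiv:2609.01489.

\bibitem[Wang et al.(2019)]{wang2019}
Wang, W., H.~Sun, R.~van den Brink, and G.~Xu (2019): ``The family of ideal values for cooperative games,'' \emph{Journal of Optimization Theory and Applications}, 180, 1065--1086.

\bibitem[Young(1988)]{young1988}
Young, H.~P. (1988): ``Distributive justice in taxation,'' \emph{Journal of Economic Theory}, 44, 321--335.

\end{thebibliography}

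\end{document}
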